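\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sch{\mathscr S}
\def\cN{\mathcal N}
\def\cD{\mathcal D}
\def\cQ{\mathcal Q}
\def\less{\lesssim}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Direct Proof of Hardy Space Estimates]{A Direct Proof of Hardy Space Estimates for Square Functions and Calder\'on-Zygmund Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart and Lu characterized the $H^p$ boundedness, $p\leq1$, of an $L^2$ bounded Calder\'on-Zygmund operator by the conditions $T^*(x^\alpha)=0$. They also gave Carleson measure conditions under which a Littlewood-Paley-Stein square function maps $H^p$ into $L^p$. We prove both theorems directly from the maximal function definition of $H^p$, by splitting a telescoping sum into a good part and a bad part. The proof needs no atomic or molecular decomposition, no Whitney covering, and no grand maximal function. It also shows that only the first of the Carleson measure conditions has to be assumed, and it applies to Bony paraproducts.
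\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to give a short and elementary proof of the main theorem of Hart and Lu \cite{HL}, which characterizes the Calder\'on-Zygmund operators that are bounded on $H^p=H^p(\R^n)$ for small $p$. It is stated below as Theorem \ref{t:HL}. The same argument proves their other principal result, an estimate for square functions, and we begin with that one.

Square functions of convolution type have been part of the real variable theory of $H^p$ since the work of Fefferman and Stein \cite{FS}. For non-convolution kernels, $L^2$ bounds are governed by a Carleson measure condition; see Christ and Journ\'e \cite{CJ} and Semmes \cite{Se}. The class considered in \cite{HL} is the following. Write $\Phi_k^N(x)=2^{kn}(1+2^k|x|)^{-N}$, and set
\begin{align*}
\Lambda_kf(x)=\int_{\R^n}\lambda_k(x,y)f(y)\,dy,\qquad S_\Lambda f=\Big(\sum_{k\in\Z}|\Lambda_kf|^2\Big)^{1/2}.
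\end{align*}
For an integer $L\geq0$ and $0<\delta\leq1$, the notation $\{\Lambda_k\}\in LPSO(N,L+\delta)$ means that
\begin{align}
|\partial_y^\alpha\lambda_k(x,y)|\leq C2^{k|\alpha|}\Phi_k^N(x-y)\label{size}
\end{align}
for $|\alpha|\leq L$, and that for $|\alpha|=L$
\begin{multline}
|\partial_y^\alpha\lambda_k(x,y)-\partial_y^\alpha\lambda_k(x,y')|\\
\leq C2^{k(L+\delta)}|y-y'|^\delta\big(\Phi_k^N(x-y)+\Phi_k^N(x-y')\big).\label{holder}
\end{multline}
A measure $\mu\geq0$ on $\R^n\times(0,\infty)$ is a Carleson measure if $\mu(Q\times(0,\ell(Q)))\leq C|Q|$ for every cube $Q$ of side length $\ell(Q)$.

\begin{theorem}\label{t:square}
Let $\{\Lambda_k\}\in LPSO(N,L+\delta)$ with $N>n$. Assume that
\begin{align*}
d\mu_0(x,t)=\sum_{k\in\Z}|\Lambda_k1(x)|^2\,\delta_{t=2^{-k}}\,dx
\end{align*}
is a Carleson measure, or else that $S_\Lambda$ is bounded on $L^2$. Then $S_\Lambda$ has a bounded extension from $H^p$ into $L^p$ whenever $0<p\leq1$ and $n/p<\min(N,n+L+\delta)$.
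\end{theorem}

The case $N=n+2L+2\delta$ contains Theorem 1.1 and Corollary 1.2 of \cite{HL}. The former assumes a Carleson measure condition on every moment of $\lambda_k$ of order at most $L$; here only the moment of order zero appears. Hart and Lu expected their conditions to be necessary as well. Remark \ref{r:example} shows that they are not.

We turn to singular integrals. Convolution operators on $H^p$ were treated in \cite{FS}. Non-convolution operators were studied, among others, by Alvarez and Milman \cite{AM}, Frazier, Torres, and Weiss \cite{FTW}, and Meyer and Coifman \cite{MC}. Let $M\geq0$ be an integer and $0<\gamma\leq1$. An operator $T\in CZO(M+\gamma)$ is a continuous linear map from $\Sch$ to $\Sch'$ such that
\begin{align*}
\langle Tf,g\rangle=\int_{\R^{2n}}K(x,y)f(y)g(x)\,dy\,dx
\end{align*}
for disjointly supported $f,g\in C_0^\infty$. Off the diagonal, $K$ is locally bounded, is of class $C^M$ in $y$, and satisfies
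\begin{align}
|\partial_y^\beta K(x,y)-\partial_y^\beta K(x,y')|\leq\frac{C|y-y'|^\gamma}{|x-y|^{n+M+\gamma}}\label{kernel}
\end{align}
for $|\beta|=M$ and $|y-y'|<|x-y|/2$. The definition in \cite{HL} imposes further estimates, including regularity in $x$. We will not use them, so our results apply in particular to the class defined there.

Let $\cD_M$ be the space of $C_0^\infty$ functions whose moments of order at most $M$ vanish. Fix $\eta\in C_0^\infty$ equal to $1$ on $B(0,1)$. As in \cite{HL}, the condition ``$T^*(x^\alpha)=0$ in $\cD_M'$'' means that
\begin{align}
\lim_{R\to\infty}\langle Ta,\eta(x/R)\,x^\alpha\rangle=0\qquad\text{for all }a\in\cD_M.\label{cancel}
\end{align}
We prove the characterization one exponent at a time.

\begin{theorem}\label{t:CZ}
Let $T\in CZO(M+\gamma)$ be bounded on $L^2$, and let $\frac{n}{n+M+\gamma}<p\leq1$. Then $T$ has a bounded extension to $H^p$ if and only if $T^*(x^\alpha)=0$ in $\cD_M'$ for all $|\alpha|\leq n/p-n$.
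\end{theorem}

An example is the paraproduct of Bony \cite{B}. Given $\beta\in BMO$, $\psi\in\cD_{L+1}$, and $\phi\in C_0^\infty$, write $\psi_j(x)=2^{jn}\psi(2^jx)$, define $\phi_j$ in the same way, and put
\begin{align}
\Pi_\beta f=\sum_{j\in\Z}\psi_j*\big((\psi_j*\beta)(\phi_j*f)\big).\label{para}
\end{align}
The next statement contains \cite[Theorem 1.5]{HL}.

\begin{theorem}\label{t:para}
The operator $\Pi_\beta$ is bounded on $H^p$ for $\frac{n}{n+L+2}<p\leq1$.
\end{theorem}

Finally, a comparison of indices in Theorem \ref{t:CZ} gives \cite[Theorem 1.6]{HL}.

\begin{theorem}[Hart and Lu]\label{t:HL}
Suppose that $T\in CZO(M+\gamma)$ is bounded on $L^2$. With $L=\lfloor M/2\rfloor$ and $\delta=(M-2L+\gamma)/2$, the following are equivalent.
\begin{itemize}
\item[(1)] $T^*(x^\alpha)=0$ in $\cD_M'$ for every $|\alpha|\leq L$.
\item[(2)] $T$ has a bounded extension to $H^p$ for every $\frac{n}{n+L+\delta}<p\leq1$.
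\end{itemize}
\end{theorem}

In \cite{HL}, this theorem is reached through the square function estimate, a decomposition of $T$ into Littlewood-Paley-Stein operators, polynomial growth $BMO$ spaces, paraproducts, and the theorem of \cite{FTW} for operators with $T1=0$. A shorter route is known. A characterization of the same kind is in Meyer and Coifman \cite[Proposition 4, p.~23]{MC}, so we claim no novelty for the statement of Theorem \ref{t:CZ}. On that route one decomposes $f$ into atoms, shows that $T$ sends atoms to molecules, and applies the molecular theorem of Taibleson and Weiss \cite{TW}. Molecules can be avoided by estimating a maximal function of the image of an atom, as in Cruz-Uribe, Moen, and Nguyen \cite[Section 7]{CMN}. Most of the work then lies in the atomic decomposition, in a form that justifies passing from atoms to general functions; see Bownik \cite{Bo} for why this needs care. The recent sparse bounds of \cite{CLR,DP} give finer, weighted information, by means of grand maximal functions and stopping time arguments.

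The simplification offered here is to dispense with both the atomic and the molecular theorem. We prove $\|\cN Tf\|_{L^p}\leq C\|\cN f\|_{L^p}$ for a single non-tangential maximal operator $\cN$, using nothing deeper than Taylor's formula and the $L^2$ bound for the Hardy-Littlewood maximal operator. We work with one level set of $\cN f$ at a time. The good part of $f$ telescopes. The bad part is a finite sum of elements of $\cD_M$, the very class on which \eqref{cancel} is assumed, and its terms are estimated one by one. They never have to be grouped into atoms, which is why no covering lemma, partition of unity, or polynomial correction is needed. A single Taylor expansion then gives both directions of Theorem \ref{t:CZ}.

The ingredients have well known sources. Cutting a reproducing formula along the level sets of a non-tangential maximal function, and bounding the pieces by telescoping, is Calder\'on's method for constructing atoms \cite{Ca}. The discrete identity that we use is the one with which Dekel, Kerkyacharian, Kyriazis, and Petrushev \cite{DKKP} begin their proof of the atomic decomposition, and our estimate of the good part is a one-level form of an estimate of theirs. Proving $H^p$ bounds by a good and bad splitting at each height goes back to \cite{FS} and to Fefferman, Rivi\`ere, and Sagher \cite{FRS}, where the splitting is built from Whitney cubes. The integral that controls our bad part is that of Marcinkiewicz; see \cite[Chapter I]{St1}.

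Section 2 contains the splitting argument. Theorem \ref{t:square} is proved in Section 3, Theorem \ref{t:CZ} in Section 4, and Theorem \ref{t:para} in Section 5. Section 6 deduces Theorem \ref{t:HL}, whose proof makes no use of Sections 3 and 5.

\section{Preliminaries}

We write $A\less B$ when $A\leq CB$ with $C$ depending only on the dimension, the exponents, and the fixed operators and auxiliary functions. Balls are open. For a function $\varphi$, let $\varphi^t(x)=t^{-n}\varphi(x/t)$ and $\varphi_k(x)=2^{kn}\varphi(2^kx)$.

Given an integer $M\geq0$, fix $\varphi\in C_0^\infty(B(0,1/2))$ with
\begin{align*}
\int_{\R^n}\varphi(x)\,dx=1,\qquad\int_{\R^n}x^\alpha\varphi(x)\,dx=0\quad\text{for }1\leq|\alpha|\leq M.
\end{align*}
One can take a non-negative bump times a polynomial of degree at most $M$, since the Gram matrix of the monomials with respect to the bump is invertible. Put $P_kf=\varphi_k*f$ and
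\begin{align*}
\cN f(x)=\sup\big\{|\varphi^t*f(y)|:t>0,\ |x-y|<16t\big\}.
\end{align*}
The sets $\{\cN f>\lambda\}$ are open. Also $\cN$ is bounded on $L^2$, because it is dominated by a multiple of the Hardy-Littlewood maximal operator.

The operator $\cN$ is the usual non-tangential maximal operator, of aperture one, associated to $\varphi^{1/16}$. So, as in \cite{HL}, we take $H^p$ to be the space of tempered distributions with $\|f\|_{H^p}=\|\cN f\|_{L^p}<\infty$. Recall that any Schwartz function with non-zero integral gives the same space with an equivalent quasi-norm, that $H^p$ is complete, and that $H^p\cap L^2$ is dense in it; see \cite{FS} and \cite[Chapter III]{St2}. These facts serve only to identify the space and to turn estimates on $H^p\cap L^2$ into bounded extensions.

We call $U$ sublinear if $Uf\geq0$, $U(f+g)\leq Uf+Ug$, and $U(cf)=|c|Uf$ almost everywhere. The following proposition will be applied to $U=S_\Lambda$ and to $U=\cN T$.

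\begin{proposition}\label{p:main}
Let $U$ be sublinear and bounded on $L^2$, and let $\sigma>0$. Assume that whenever $a\in\cD_M$ is supported in a ball $B(c,\rho)$,
\begin{align}
Ua(x)\less\|a\|_{L^\infty}\Big(\frac{\rho}{|x-c|}\Big)^{n+\sigma}\qquad\text{for a.e. }x\notin B(c,4\rho).\label{tail}
\end{align}
Then $\|Uf\|_{L^p}\less\|\cN f\|_{L^p}$ for all $f\in L^2$ and $\frac{n}{n+\sigma}<p\leq1$.
\end{proposition}

\begin{proof}
Let $\cQ_k$ be the partition of $\R^n$ into the cubes $n^{-1/2}2^{-k}(\nu+[0,1)^n)$, $\nu\in\Z^n$. A cube $Q\in\cQ_k$ has center $c_Q$ and diameter $\rho_Q=2^{-k}$. For such a cube define
\begin{align*}
a_Q=(P_{k+1}-P_k)\big(\chi_Q\cdot(P_{k+1}+P_k)f\big).
\end{align*}
Since $\varphi_{k+1}-\varphi_k\in\cD_M$, the function $a_Q$ belongs to $\cD_M$. It is supported in $B(c_Q,\rho_Q)$, and
\begin{align}
\sum_{Q\in\cQ_k}a_Q=P_{k+1}^2f-P_k^2f,\label{telescope}
\end{align}
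with a bounded number of non-zero terms at each point. Moreover,
\begin{align}
\begin{aligned}
\|a_Q\|_{L^\infty}&\less\cN f(z)&&\text{if }|z-c_Q|\leq7\cdot2^{-k},\\
|P_k^2f(x)|&\less\cN f(z)&&\text{if }|z-x|\leq7\cdot2^{-k},
\end{aligned}\label{cone}
\end{align}
because the left sides involve $P_kf(y)$ and $P_{k+1}f(y)$ only for $|y-z|<16\cdot2^{-k-1}$.

Fix an integer $J\geq1$, and consider only the generations $-J\leq k<J$. The corresponding $a_Q$ add up to $f_J=P_J^2f-P_{-J}^2f$. For $\lambda>0$, let
\begin{align*}
\Omega=\{\cN f>\lambda\},\qquad d(x)=\dist(x,\R^n\setminus\Omega).
\end{align*}
Call $Q$ \emph{bad} if $d(c_Q)\geq4\rho_Q$. Bad cubes lie in $\Omega$, which has finite measure, so there are finitely many of them. Write
\begin{align*}
f_J=g+b,\qquad b=\sum_{Q\text{ bad}}a_Q.
\end{align*}
None of the constants below depends on $J$ or $\lambda$.

\medskip
\noindent\emph{The good part.} We claim that
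\begin{align}
|g(x)|\less\min(\lambda,\cN f(x)).\label{good}
\end{align}
Let $z$ be a point of $\R^n\setminus\Omega$ nearest to $x$. Then $\cN f(z)\leq\min(\lambda,\cN f(x))$, so it is enough to show $|g(x)|\less\cN f(z)$. The cubes $Q\in\cQ_k$ with $a_Q(x)\neq0$ satisfy $|d(c_Q)-d(x)|<2^{-k}$. There are three cases.
\begin{itemize}
\item If $2^kd(x)\geq5$, all these cubes are bad, and they contribute nothing to $g(x)$.
\item If $2^kd(x)\leq3$, none of them is bad. Such generations, if there are any, form an interval $-J\leq k<j$ with $d(x)\leq6\cdot2^{-j}$. By \eqref{telescope} their total contribution is $P_j^2f(x)-P_{-J}^2f(x)$, which is $O(\cN f(z))$ by \eqref{cone}.
\item At most one $k$ satisfies $3<2^kd(x)<5$. It contributes a bounded number of terms, each with $|z-c_Q|<6\cdot2^{-k}$, and these are $O(\cN f(z))$ by \eqref{cone}.
\end{itemize}
This proves \eqref{good}.

\medskip
\noindent\emph{The bad part.} Choose $r$ with $\frac{n}{n+\sigma}<r<p$, and put $\epsilon=r(n+\sigma)-n>0$. If $Q$ is bad, $z\in Q$, and $x\notin\Omega$, then
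\begin{align*}
|x-c_Q|\geq4\rho_Q,\qquad|x-z|\leq2|x-c_Q|,\qquad\rho_Q\leq d(z).
\end{align*}
Apply \eqref{tail} and \eqref{cone}, raise to the power $r$, and average over $z\in Q$. For almost every $x\notin\Omega$, this gives
\begin{align*}
(Ua_Q(x))^r\less\int_Q\frac{\rho_Q^\epsilon}{|x-z|^{n+\epsilon}}\,\cN f(z)^r\,dz.
\end{align*}
Each $z$ lies in one cube of each generation, and $\sum_{2^{-k}\leq d(z)}2^{-k\epsilon}\less d(z)^\epsilon$. Since $r<1$, we get
\begin{align*}
(Ub(x))^r\leq\sum_{Q\text{ bad}}(Ua_Q(x))^r\less\int_\Omega\frac{d(z)^\epsilon}{|x-z|^{n+\epsilon}}\,\cN f(z)^r\,dz.
\end{align*}
Now $|x-z|\geq d(z)$ for $x\notin\Omega$, so integration in $x$ yields
\begin{align}
\int_{\R^n\setminus\Omega}(Ub)^r\,dx\less\int_\Omega(\cN f)^r\,dz.\label{bad}
\end{align}

\medskip
\noindent\emph{Conclusion.} By Chebyshev's inequality, the $L^2$ bound for $U$, \eqref{good}, and \eqref{bad},
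\begin{align*}
|\{Uf_J>2\lambda\}|&\leq|\Omega|+\lambda^{-2}\int_{\R^n}(Ug)^2\,dx+\lambda^{-r}\int_{\R^n\setminus\Omega}(Ub)^r\,dx\\
&\less\int_{\{\cN f\leq\lambda\}}\Big(\frac{\cN f}{\lambda}\Big)^2dx+\int_{\{\cN f>\lambda\}}\Big(\frac{\cN f}{\lambda}\Big)^rdx.
\end{align*}
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. As $r<p<2$, the result is $\|Uf_J\|_{L^p}^p\less\|\cN f\|_{L^p}^p$. Finally, $f_J\to f$ in $L^2$ by Plancherel's theorem, and $|Uf-Uf_J|\leq U(f-f_J)$. Hence a subsequence of $Uf_J$ tends to $Uf$ almost everywhere, and Fatou's lemma finishes the proof.
\end{proof}

\section{Estimates for Square Functions}

In this section we take $M=L$ in the choice of $\varphi$. To apply Proposition \ref{p:main} to $S_\Lambda$, we need its $L^2$ bound. This is classical \cite{CJ,Se}, and we include the standard proof for completeness.

\begin{lemma}\label{l:L2}
If $\{\Lambda_k\}\in LPSO(N,L+\delta)$ with $N>n$ and $\mu_0$ is a Carleson measure, then $S_\Lambda$ is bounded on $L^2$.
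\end{lemma}

\begin{proof}
Let $f\in L^2$, and write $\Lambda_kf=\Lambda_k1\cdot P_kf+R_kf$. Consider the set $E_\lambda$ of pairs $(x,t)$ with $|\varphi^t*f(x)|>\lambda$. The corresponding balls $B(x,t)$ lie in $\{\cN f>\lambda\}$, which has finite measure. Vitali's lemma selects disjoint balls $B(x_i,t_i)$ among them such that the sets $B(x_i,5t_i)\times(0,5t_i]$ cover $E_\lambda$. Hence $\mu_0(E_\lambda)\less|\{\cN f>\lambda\}|$, and
\begin{align*}
\sum_{k\in\Z}\|\Lambda_k1\cdot P_kf\|_{L^2}^2=2\int_0^\infty\lambda\,\mu_0(E_\lambda)\,d\lambda\less\|\cN f\|_{L^2}^2\less\|f\|_{L^2}^2.
\end{align*}

Fix $0<\epsilon<\min(\delta,N-n)$. The kernel $r_k(x,y)$ of $R_k$ has integral zero in $y$, is $O(\Phi_k^N(x-y))$, and satisfies
\begin{align*}
|r_k(x,y)-r_k(x,z)|\less(2^k|y-z|)^\epsilon\big(\Phi_k^N(x-y)+\Phi_k^N(x-z)\big).
\end{align*}
For $2^k|y-z|\geq1$ this follows from the size bound. Otherwise it follows from \eqref{holder} if $L=0$, and from the gradient bound in \eqref{size} if $L\geq1$.

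Choose $\theta\in\Sch$ with $\widehat\theta$ real and supported in an annulus, and with $\sum_j\widehat\theta(2^{-j}\xi)^2=1$ for $\xi\neq0$. Let $\Delta_jf=\theta_j*f$. The kernel of $R_k\Delta_j$ at $(x,z)$ can be written in either of the forms
\begin{gather*}
\int_{\R^n}\big(r_k(x,y)-r_k(x,z)\big)\theta_j(y-z)\,dy,\\
\int_{\R^n}r_k(x,y)\big(\theta_j(y-z)-\theta_j(x-z)\big)\,dy.
\end{gather*}
Each is dominated by a function of $x-z$. Since $\|\theta_j(\cdot-v)-\theta_j\|_{L^1}\less(2^j|v|)^\epsilon$, the $L^1$ norms of these two functions are controlled, respectively, by
\begin{align*}
\int_{\R^n}(2^k|v|)^\epsilon|\theta_j(v)|\,dv\less2^{\epsilon(k-j)},\qquad\int_{\R^n}\Phi_k^N(v)(2^j|v|)^\epsilon\,dv\less2^{\epsilon(j-k)}.
\end{align*}
Young's inequality and the identity $f=\sum_j\Delta_j^2f$ now give
\begin{align*}
\sum_{k\in\Z}\|R_kf\|_{L^2}^2\less\sum_{k\in\Z}\Big(\sum_{j\in\Z}2^{-\epsilon|j-k|}\|\Delta_jf\|_{L^2}\Big)^2\less\|f\|_{L^2}^2,
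\end{align*}
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:square}]
By Lemma \ref{l:L2}, $S_\Lambda$ is bounded on $L^2$ under either hypothesis. Choose $\sigma$ with $n/p<n+\sigma<\min(N,n+L+\delta)$. Let $a\in\cD_L$ be supported in $B(c,\rho)$ with $|a|\leq1$, and let $|x-c|\geq4\rho$. For $y\in B(c,\rho)$ we have $\Phi_k^N(x-y)\less\Phi_k^N(x-c)$. We may estimate $\Lambda_ka(x)$ by \eqref{size}, or first subtract from $\lambda_k(x,\cdot)$ its Taylor polynomial of degree $L$ at $c$ and use \eqref{holder}. Thus
\begin{align*}
|\Lambda_ka(x)|\less\rho^n\min\big(1,(2^k\rho)^{L+\delta}\big)\Phi_k^N(x-c)\leq\frac{(2^k\rho)^{n+\sigma}}{(1+2^k|x-c|)^N}.
\end{align*}
Since $n+\sigma<N$, summation in $k$ gives $S_\Lambda a(x)\less(\rho/|x-c|)^{n+\sigma}$. Proposition \ref{p:main} yields $\|S_\Lambda f\|_{L^p}\less\|f\|_{H^p}$ on $H^p\cap L^2$. The linear map $f\mapsto(\Lambda_kf)_k$ therefore extends boundedly from $H^p$ into $L^p(\ell^2)$.
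\end{proof}

\begin{remark}\label{r:example}
The Carleson measure condition is not necessary for these bounds. For $i\geq1$, let $E_i$ be a measurable set that occupies the fraction $3^{-i}$ of each cube in $\cQ_{4^{i+1}}$. Put $\Lambda_kf=\chi_{E_i}P_kf$ for $4^i\leq k<4^{i+1}$, and $\Lambda_k=0$ for $k<4$. This family belongs to every class $LPSO(N,L+\delta)$, since no regularity in $x$ is required. For $Q\in\cQ_{4^{i+1}}$ and $k<4^{i+1}$, we have $\sup_Q|P_kf|\leq\inf_Q\cN f$. Hence, for every $0<p\leq1$,
\begin{align*}
\|S_\Lambda f\|_{L^p}^p\leq\sum_{i\geq1}2^{(i+1)p}\,3^{-i}\,\|\cN f\|_{L^p}^p\less\|f\|_{H^p}^p.
\end{align*}
On the other hand, if $Q\in\cQ_0$, each large $i$ contributes $3(4/3)^i|Q|$ to $\mu_0(Q\times(0,\ell(Q)))$, which is therefore infinite. A related construction, separating $L^2$ bounds from $L^p$ bounds with $p>2$, appears in \cite{MMO}.
\end{remark}

\section{Bounds for Singular Integral Operators}

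The following lemma relates the moments of a function to the decay of its maximal function. Its two parts give the two directions of Theorem \ref{t:CZ}. Both are computations of a familiar kind; compare \cite[Lemma 7.2]{CMN} for the first and \cite[Proposition 1]{DLPV} for the second.

\begin{lemma}\label{l:moments}
Let $m\geq0$ be an integer, let $m<\sigma\leq m+1$, and suppose that $(1+|y|)^\sigma h(y)$ is integrable.
\begin{itemize}
\item[(1)] If the moments of $h$ of order at most $m$ vanish, then for all $x\neq c$
\begin{align*}
\cN h(x)\less\esssup_{|y-c|\geq|x-c|/2}|h(y)|+\frac{1}{|x-c|^{n+\sigma}}\int_{\R^n}|y-c|^\sigma|h(y)|\,dy.
\end{align*}
\item[(2)] If $\cN h\in L^p$ for some $0<p\leq\frac{n}{n+m}$, then the moments of $h$ of order at most $m$ vanish.
\end{itemize}
\end{lemma}

\begin{proof}
The derivatives of $\varphi$ of order $m$ are H\"older continuous of order $\sigma-m$ on $\R^n$. Expanding $\varphi(v-y/t)$ about $v$, we obtain, uniformly in $v\in\R^n$ and $t>0$,
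\begin{align}
\varphi^t*h(tv)=\sum_{j=0}^mt^{-n-j}\Psi_j(v)+O\Big(t^{-n-\sigma}\int_{\R^n}|y|^\sigma|h(y)|\,dy\Big),\label{taylor}
\end{align}
where
\begin{align*}
\Psi_j=(-1)^j\sum_{|\alpha|=j}\frac{1}{\alpha!}\Big(\int_{\R^n}y^\alpha h(y)\,dy\Big)\partial^\alpha\varphi.
\end{align*}

For (1), translate so that $c=0$, and let $|u-x|<16t$. If $t<|x|/34$, then $\varphi^t*h(u)$ involves $h(y)$ only for $|y-x|<17t<|x|/2$, so it is controlled by the first term. If $t\geq|x|/34$, it is controlled by the second term, by \eqref{taylor} with $v=u/t$, since every $\Psi_j$ is zero.

For (2), suppose that $h$ has a non-zero moment of order $j\leq m$, with $j$ minimal. The Fourier transform of $\Psi_j$ is a non-zero polynomial times $\widehat\varphi$, and $\widehat\varphi\neq0$ near the origin. So $\Psi_j(v)\neq0$ for some $v$, necessarily with $|v|<1/2$. Taking $t=|x|$ in \eqref{taylor}, we find that
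\begin{align*}
\cN h(x)\geq|\varphi^t*h(tv)|\geq\tfrac12|\Psi_j(v)|\,|x|^{-n-j}
\end{align*}
for all large $|x|$. Since $p(n+j)\leq n$, this contradicts $\cN h\in L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CZ}]
Let $m=\lfloor n/p-n\rfloor$. Since $n/p-n<M+\gamma$, we have $m\leq M$, and we can choose $\sigma$ with
\begin{align*}
n/p-n<\sigma<\min(m+1,M+\gamma).
\end{align*}
Let $a\in\cD_M$ be supported in $B(c,\rho)$ with $|a|\leq1$. Almost everywhere off the support of $a$, we have $Ta(x)=\int K(x,y)a(y)\,dy$. Subtract from $K(x,\cdot)$ its Taylor polynomial of degree $M$ at $c$. Then \eqref{kernel} gives
\begin{align}
|Ta(x)|\less\Big(\frac{\rho}{|x-c|}\Big)^{n+M+\gamma}\qquad\text{for a.e. }x\notin B(c,2\rho).\label{decay}
\end{align}
The Cauchy-Schwarz inequality and the $L^2$ bound for $T$ give $\int_{B(c,2\rho)}|Ta|\less\rho^n$. As $\sigma<M+\gamma$, it follows that $Ta\in L^1$ and
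\begin{align}
\int_{\R^n}|x-c|^\sigma|Ta(x)|\,dx\less\rho^{n+\sigma}.\label{weighted}
\end{align}
So Lemma \ref{l:moments} applies to $h=Ta$. Also, by dominated convergence, the limit in \eqref{cancel} equals $\int x^\alpha Ta(x)\,dx$ for $|\alpha|\leq m$. The cancellation condition in the theorem thus says exactly that, for every $a\in\cD_M$, the moments of $Ta$ of order at most $m$ vanish.

Suppose that this condition holds. By Lemma \ref{l:moments}(1), \eqref{decay}, and \eqref{weighted},
\begin{align*}
\cN(Ta)(x)\less\Big(\frac{\rho}{|x-c|}\Big)^{n+\sigma}\qquad\text{for }|x-c|\geq4\rho.
\end{align*}
This is \eqref{tail} for the operator $U=\cN T$, which is sublinear and bounded on $L^2$. Proposition \ref{p:main} gives $\|Tf\|_{H^p}\less\|f\|_{H^p}$ for $f\in H^p\cap L^2$, and $T$ extends by density.

Conversely, suppose that $T$ has a bounded extension to $H^p$, and let $a\in\cD_M$. The function $\cN a$ is bounded, and it is $O(|x|^{-n-\sigma})$ at infinity by Lemma \ref{l:moments}(1). Hence $a\in H^p$, and so $\cN(Ta)\in L^p$. Since $p\leq\frac{n}{n+m}$, Lemma \ref{l:moments}(2) shows that the moments of $Ta$ of order at most $m$ vanish.
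\end{proof}

\section{An Application to Paraproducts}

We use the following classical facts about \eqref{para}; see \cite{DJ} and \cite[Chapter VII]{St2}. The functions $\psi_j*\beta$ are uniformly bounded. For $f\in L^2$ the series converges unconditionally in $L^2$. The operator $\Pi_\beta$ is bounded on $L^2$ and belongs to $CZO(M+1)$ for every $M$.

\begin{proof}[Proof of Theorem \ref{t:para}]
Take $M=L+1$ and $\gamma=1$. By Theorem \ref{t:CZ}, it suffices to show that for $a\in\cD_M$ the moments of $\Pi_\beta a$ of order at most $M$ vanish. Let $h_j$ be the $j$th term of \eqref{para} with $f=a$. Each $h_j$ belongs to $\cD_M$, because $\psi$ does.

The terms with $j\geq0$ are supported in a fixed ball, and their sum converges in $L^2$. For $j<0$, the moments of $a$ and Taylor's formula give $\|\phi_j*a\|_{L^1}\leq C_a2^{j(M+1)}$, while $h_j$ is supported in $B(0,C_a2^{-j})$. Therefore
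\begin{align*}
\int_{\R^n}(1+|x|)^M|h_j(x)|\,dx\leq C_a'\,2^j\qquad\text{for }j<0.
\end{align*}
So the whole series converges in $L^1((1+|x|)^Mdx)$, and its moments of order at most $M$ can be computed term by term. They are all zero.
\end{proof}

\section{Proof of Theorem \ref{t:HL}}

We have $0<\delta\leq1$ and $L+\delta=(M+\gamma)/2<M+\gamma$. So every $p$ with $\frac{n}{n+L+\delta}<p\leq1$ is covered by Theorem \ref{t:CZ} and satisfies $\lfloor n/p-n\rfloor\leq L$. Hence (1) implies (2). Conversely, the exponent $p=\frac{n}{n+L}$ lies in this range and has $n/p-n=L$. Theorem \ref{t:CZ} at this one exponent shows that (2) implies (1).\qed

\end{document}
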